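\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\widehat{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\s}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ch}{ch}

\title{On transvections and the 2-linearity of the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A group $\Gamma$ acts weakly on a category $\D$ if each $g\in\Gamma$ is
assigned an auto-equivalence $\Psi_g$ in such a way that
$\Psi_g\Psi_h\cong\Psi_{gh}$. The action is \emph{faithful} if $\Psi_g$ is
isomorphic to the identity functor only for $g=1$. Licata \cite{Licata} calls
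$\Gamma$ \emph{2-linear} if it acts faithfully on a finitely generated
triangulated category with finite-dimensional morphism spaces over a field
$\kk$. The model example is the braid group, acting by spherical twists
\cite{KS,RZ,ST}.

For the free group $F_n=\la\s_1,\dots,\s_n\ra$, Licata takes $\D$ to be the
bounded homotopy category of finitely generated projective modules over the
zigzag algebra $\A$ of the doubled complete graph on $n$ vertices. The
generator $\s_i$ acts by the twist $\Sig_i$ in the indecomposable projective
$P_i$. The purpose of this paper is to give a short proof of his main result.

\begin{theorem}[{\cite[Theorem 1.1]{Licata}}]\label{thm:main}
The twists $\Sig_1,\dots,\Sig_n$ define a faithful action of $F_n$ on $\D$.
\end{theorem}

The proof covers the ungraded category and all the graded categories considered
in \cite{Licata}, over a field of any characteristic. The following approaches
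to the freeness of groups of twists are known.
\begin{itemize}
\item \emph{Ping pong with slices.} Licata's proof builds $2n$ ping pong sets
from the top and bottom baric slices of minimal complexes. The main work is to
show that certain chain maps are not null-homotopic.
\item \emph{Ping pong with intersection numbers.} Keating \cite{Keating} treats
two twists by first proving inequalities between dimensions of morphism spaces
for all powers of a twist. Further results on two twists are due to Volkov
\cite{Volkov} and to Barbacovi and Kikuta \cite{BK}. For $n$ twists, Kim
\cite{Kim} adapts an argument of Humphries on Dehn twists, under a formality
hypothesis (we rely here on the account in \cite[\S1.3]{BK}).
\end{itemize}

Our proof is an Euler characteristic computation, with no ping pong and no
analysis of morphisms between complexes. The two edges joining a pair of
vertices give $\A$ a bigrading in which $e_i\A e_j$ has graded dimension $t+u$
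for $i\ne j$, and $1+tu$ for $i=j$. Setting $u=-t^{-1}$ turns these into
$c=t-t^{-1}$ and $0$. The twists then act on Euler characteristics by
transvections $1+cN_i$, and a nontrivial word is detected by its leading term
in $c$.

The ingredients have precedents. Khovanov and Seidel \cite{KS} recover the
Burau representation from graded Euler characteristics, and Gadbled, Thiel and
Wagner \cite{GTW} use an additional grading to obtain a two-parameter
representation in affine type $A$. The formula for the action of a twist is of
the same kind as the $q$-Picard--Lefschetz formula of Seidel and Solomon
\cite{SS}. The leading term argument is the classical one of Magnus
\cite{Magnus}. What we add is the observation that this particular bigrading
and specialization make the decategorified action faithful, and that
Theorem~\ref{thm:main} follows. We do not reprove the results of \cite{Licata}
on the Bessis monoid or on metrics.

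\subsection{Contents}
Section~\ref{sec:free} computes a leading term in a matrix representation of
$F_n$. Section~\ref{sec:2rep} recalls the algebra and the action, and
introduces the bigrading. Section~\ref{sec:proof} identifies the action on
Euler characteristics with the matrix representation and deduces
Theorem~\ref{thm:main}. None of the results cited above is used in the proofs.

\section{The free group}\label{sec:free}

Let $R=\Z[t,t^{-1}]$ and $c=t-t^{-1}$, and let $v_1,\dots,v_n$ be the standard
basis of $R^n$. Define integer matrices $N_1,\dots,N_n$ by
\[
N_iv_i=0,\qquad N_iv_j=v_i\quad (j\neq i).
\]
Since $N_i^2=0$, there is a representation $\rho:F_n\to GL_n(R)$ with
\[
\rho(\s_i^k)=1+kcN_i\qquad(k\in\Z).
\]
Every element $g\neq1$ of $F_n$ can be written
\begin{equation}\label{eq:word}
g=\s_{i_1}^{k_1}\cdots\s_{i_r}^{k_r},\qquad
r\geq1,\quad k_s\neq0,\quad i_s\neq i_{s+1}.
\end{equation}

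\begin{lemma}\label{lem:leading}
Let $g$ be as in \eqref{eq:word}, and let $j\neq i_r$. In the $v_{i_1}$
coordinate of $\rho(g)v_j$, the coefficients of $t^r$ and of $t^{-r}$ both have
absolute value $|k_1\cdots k_r|$.
\end{lemma}

\begin{proof}
Expand
\[
\rho(g)v_j=(1+k_1cN_{i_1})\cdots(1+k_rcN_{i_r})v_j
\]
as a polynomial in $c$ with coefficients in $\Z^n$. Consecutive indices in
$i_1,\dots,i_r,j$ are distinct, so the term of degree $r$ is
\[
k_1\cdots k_r\,c^r\,N_{i_1}\cdots N_{i_r}v_j=k_1\cdots k_r\,c^r\,v_{i_1}.
\]
The monomials $t^{r}$ and $t^{-r}$ occur in $c^r$ with coefficients $\pm1$, and
they do not occur in lower powers of $c$.
\end{proof}

\section{A 2-representation of the free group}\label{sec:2rep}

\subsection{The zigzag algebra $\A$}
Fix a field $\kk$; unadorned tensor products are over $\kk$. The algebra $\A$
has a basis consisting of orthogonal idempotents $e_1,\dots,e_n$ with sum $1$,
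together with elements
\[
z_i\in e_i\A e_i,\qquad a_{ij},\,b_{ij}\in e_i\A e_j\quad(i\neq j).
\]
The only nonzero products of two non-idempotent basis elements are
\[
a_{ij}b_{ji}=b_{ij}a_{ji}=z_i.
\]
This is the algebra of \cite[\S4.2]{Licata}: for $i<j$, the arrows
$a_{ij},b_{ij},a_{ji},b_{ji}$ are denoted there by $x,y,y^*,x^*$ respectively.

Let $P_i=\A e_i$. Let $S_i$ be the one-dimensional right $\A$-module on which
$e_i$ acts by $1$ and all other basis elements act by $0$. Then
$S_i\otimes_{\A}P_j$ is $\kk$ if $i=j$, and is zero otherwise.

\subsection{A bigrading on $\A$}
The relations are homogeneous for the $\Z^2$-grading
\[
\deg e_i=(0,0),\quad \deg a_{ij}=(1,0),\quad
\deg b_{ij}=(0,1),\quad \deg z_i=(1,1).
\]
We place $S_i$ in degree $(0,0)$. The \emph{character} of a finite-dimensional
bigraded vector space $V$ is
\[
\ch V=\sum_{p,q}(\dim V_{p,q})\;t^p(-t^{-1})^q\ \in R.
\]
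From the basis of $\A$ we read off
\begin{equation}\label{eq:cartan}
\ch(e_i\A e_i)=1-1=0,\qquad \ch(e_i\A e_j)=t-t^{-1}=c\quad(i\neq j).
\end{equation}
The shift $\la p,q\ra$ raises all degrees by $(p,q)$, and so multiplies
characters by $t^p(-t^{-1})^q$. In particular, $\la-1,-1\ra$ multiplies them by
$-1$.

\subsection{Categories of complexes}
Throughout, $\D$ is the homotopy category of bounded complexes of finitely
generated \emph{ungraded} projective left $\A$-modules. By a \emph{bigraded
complex} we mean a bounded complex whose terms are finite direct sums of
modules $P_j\la p,q\ra$ and whose differential has degree $(0,0)$. Forgetting
the bigrading makes it an object of $\D$. The \emph{class} of a bigraded
complex $Y$ is
\[
[Y]=\sum_{i=1}^n\chi_i(Y)\,v_i\in R^n,\qquad\text{where}\quad
\chi_i(Y)=\sum_m(-1)^m\ch(S_i\otimes_{\A}Y^m).
\]
Thus a summand $P_j\la p,q\ra$ of $Y^m$ contributes
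$(-1)^mt^p(-t^{-1})^qv_j$ to $[Y]$.

\subsection{The functors $\Sig_i$}
Let $U_i=\A e_i\otimes e_i\A$, and let $\mu_i:U_i\to\A$ be multiplication. The
element
\[
\omega_i=z_i\otimes e_i+e_i\otimes z_i+
\sum_{j\neq i}(a_{ji}\otimes b_{ij}+b_{ji}\otimes a_{ij})\ \in U_i
\]
commutes with $\A$, as one checks on the basis, and it is homogeneous of degree
$(1,1)$. Hence $1\mapsto\omega_i$ defines a bimodule map
$\eta_i:\A\to U_i\la-1,-1\ra$ of degree $(0,0)$. We obtain complexes of
bigraded bimodules
\[
\Sig_i=\big(\A\xrightarrow{\ \eta_i\ }U_i\la-1,-1\ra\big),\qquad
\Sig_i^{-1}=\big(U_i\xrightarrow{\ \mu_i\ }\A\big),
\]
each with $\A$ in homological degree $0$. The same symbols denote the functors
$\Sig_i^{\pm1}\otimes_{\A}-$. Once the bigrading is forgotten, these are the
endofunctors of $\D$ defined in \cite[\S4.8]{Licata}.

The next statement only says that the action in Theorem~\ref{thm:main} exists.
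We include the standard argument (cf.\ \cite[Proposition 2.4]{KS}) for
completeness.

\begin{proposition}\label{prop:action}
The functors $\Sig_i$ and $\Sig_i^{-1}$ are mutually inverse. Consequently
$\s_i^{\pm1}\mapsto\Sig_i^{\pm1}$ extends to a weak action $g\mapsto\Psi_g$ of
$F_n$ on $\D$.
\end{proposition}

\begin{proof}
We omit grading shifts. We have $U_i\otimes_{\A}U_i=U'\oplus U''$, where
$U'=\A e_i\otimes\kk e_i\otimes e_i\A$ and
$U''=\A e_i\otimes\kk z_i\otimes e_i\A$ are copies of $U_i$. The tensor product
of $\Sig_i$ and $\Sig_i^{-1}$ over $\A$, in either order, has the form
\[
U_i\longrightarrow\A\oplus U'\oplus U''\longrightarrow U_i.
\]
The component $U_i\to U''$ is an isomorphism because
$e_i\omega_i=\omega_ie_i=z_i\otimes e_i+e_i\otimes z_i$. The component
$U'\to U_i$ is an isomorphism because $\mu_i(e_i\otimes e_i)=e_i$. Cancelling
these two isomorphisms by Gaussian elimination gives a homotopy equivalence of
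bimodule complexes with $\A$.
\end{proof}

\section{2-linearity via transvections and the bigrading on $\A$}
\label{sec:proof}

\subsection{The action on classes}
We take $\Psi_g$ to be the composite of the functors $\Sig_i^{\pm1}$ along the
reduced word for $g$.

\begin{proposition}\label{prop:class}
If $Y$ is a bigraded complex, then so is $\Psi_gY$, and
$[\Psi_gY]=\rho(g)[Y]$.
\end{proposition}

\begin{proof}
The module $U_i\otimes_{\A}P_j=P_i\otimes e_i\A e_j$ is a direct sum of shifts
of $P_i$. By \eqref{eq:cartan}, its class is $\ch(e_i\A e_j)\,v_i=cN_iv_j$.
Summing over the terms of $Y$ gives $[U_i\otimes_{\A}Y]=cN_i[Y]$.

The terms of $\Sig_i^{\pm1}Y$ are those of $Y$, together with those of
$U_i\otimes_{\A}Y$ moved by one homological degree. The move contributes a sign
$-1$. For $\Sig_i$, the shift $\la-1,-1\ra$ contributes a second sign $-1$.
Hence
\[
[\Sig_i^{\pm1}Y]=(1\pm cN_i)[Y]=\rho(\s_i^{\pm1})[Y].\qedhere
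\]
\end{proof}

\subsection{Faithfulness}
For $Y\in\D$, set
\[
h_i(Y)=\sum_m\dim H^m(S_i\otimes_{\A}Y).
\]
This number involves no internal grading. It depends only on the isomorphism
class of $Y$ in $\D$, since $S_i\otimes_{\A}-$ preserves homotopy equivalences.
Note that $h_i(P_j)\le1$ for all $i$ and $j$.

\begin{proposition}\label{prop:bound}
Let $g$ be as in \eqref{eq:word}, and let $j\neq i_r$. Then
\[
h_{i_1}(\Psi_gP_j)\ \geq\ 2\,|k_1\cdots k_r|\ \geq\ 2.
\]
In particular, $\Psi_gP_j$ is not isomorphic to $P_j$ in $\D$.
\end{proposition}

\begin{proof}
Let $Y=\Psi_gP_j$, regarded as a bigraded complex. The differential of
$S_{i_1}\otimes_{\A}Y$ preserves the bigrading, so its Euler characteristic can
be computed on cohomology:
\[
\chi_{i_1}(Y)=\sum_m(-1)^m\ch H^m(S_{i_1}\otimes_{\A}Y).
\]
The right-hand side is a sum of $h_{i_1}(Y)$ monomials of the form $\pm t^d$.
By Proposition~\ref{prop:class}, the left-hand side is the $v_{i_1}$ coordinate
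of $\rho(g)v_j$. By Lemma~\ref{lem:leading}, at least $|k_1\cdots k_r|$ of the
monomials have $d=r$, and at least as many have $d=-r$. These exponents are
different because $r\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\neq1$. If $n\geq2$, write $g$ as in \eqref{eq:word} and choose
$j\neq i_r$. Then $\Psi_gP_j\not\cong P_j$ by Proposition~\ref{prop:bound}, so
$\Psi_g$ is not isomorphic to the identity.

If $n=1$, then $\Sig_1P_1$ is the two-term complex $P_1\to P_1\oplus P_1$ whose
differential has components $1$ and $z_1$. Thus $\Sig_1P_1\cong P_1[-1]$, and
$\Sig_1^kP_1\cong P_1[-k]\not\cong P_1$ for $k\neq0$.
\end{proof}

Licata also lets $F_n$ act on homotopy categories of graded projective modules,
for the path-length grading and for the gradings given by orientations of the
graph. The twists there are given by the same bimodule complexes, with a
suitable shift on $U_i$.

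\begin{corollary}
The action of $F_n$ on each of these graded homotopy categories is faithful.
\end{corollary}

\begin{proof}
Forgetting the grading commutes with the twists. A graded isomorphism
$\Psi_gP_j\cong P_j$ therefore gives an isomorphism in $\D$. We have just seen
that, for $g\neq1$, there is a $j$ for which no such isomorphism exists.
\end{proof}

\begin{remark}
The first coordinate of our bigrading is the $\widetilde{o}$-grading on which
the ping pong of \cite{Licata} is based, and the sum of the two coordinates is
the path-length grading. Euler characteristics for the $\widetilde{o}$-grading
alone cannot prove the theorem when $n\geq2$. In that grading all the spaces
$e_i\A e_j$, including those with $i=j$, have graded dimension $1+t$. Every
twist then fixes each class whose coordinates sum to zero, so $F_n$ acts on
classes through a metabelian quotient. The second coordinate is what separates
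the two cases in \eqref{eq:cartan}.
\end{remark}

\end{document}
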